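\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AC}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\CZ}{\mu_{\scriptscriptstyle CZ}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of coisotropic Maslov class rigidity]{A Short Proof of the Maslov Class Rigidity for Coisotropic Submanifolds}
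\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ginzburg, a displaceable stable coisotropic submanifold of a symplectically aspherical manifold contains a leafwise loop whose Maslov index and symplectic area are positive and have explicit upper bounds. We prove this theorem without Floer homology or action selectors. The argument also removes the wideness assumption on the ambient manifold and the error term in the area bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The subject of this paper is the rigidity theorem of Ginzburg, \cite{Gi2}, for a displaceable stable coisotropic submanifold $M$ of codimension $k$ in a symplectic manifold of dimension $2n$. The theorem produces a loop in a leaf of the characteristic foliation with Maslov index between $1$ and $2n+1-k$. The area of the loop is positive and exceeds the displacement energy of $M$ by at most a prescribed $\delta>0$. Our purpose is to give a simpler proof.

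Restrictions on the Maslov class of a Lagrangian submanifold go back to Viterbo, \cite{Vi}, and Polterovich, \cite{Po}. Viterbo's method, which we also follow, is to study periodic orbits of a large bump function concentrated near the submanifold. Bolle, \cite{Bo}, introduced stable coisotropic submanifolds and applied the method to them. His results on area and displacement were extended in \cite{Gi1,Ke1,Us}. The index bounds were obtained in \cite{Gi2} with the help of techniques from \cite{Ke2,KS}, and Bator\'eo, \cite{Ba}, carried the same proof over to certain rational manifolds. We know of no other proof.

The main difficulty is that a bump function has orbits both near its top and near its foot, and only the former give the required bounds. In \cite{Gi2}, the orbit is detected by an action selector whose construction rests on a vanishing result for filtered Floer homology from \cite{Gi1}. It is located by combining the Lipschitz continuity of the selector with the fact that two spectra have measure zero. Positivity of the area requires a further theorem from \cite{Gi1}.

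Here one estimate gives both the location of the orbit and the positivity of its area. We find an orbit joined to the maximum by a Floer trajectory of controlled energy, using only that a compact one-manifold cannot have exactly one boundary point. Bolle's inequality, which in \cite{Gi1,Ke1} serves as a lower bound on energy, is then read as an \emph{upper bound on the length} of this orbit. The bound does not depend on the height of the bump. A short loop has bounded area, so a short orbit with large action must lie near the top. We need no gluing, no chain complex and no selector. The refined index bound follows from the monotonicity of the Conley--Zehnder index.

\subsection{Coisotropic Maslov index}
Throughout the paper, $(W^{2n},\omega)$ is symplectically aspherical, i.e., $[\omega]$ and $c_1(TW)$ vanish on $\pi_2(W)$. A contractible loop $\gamma$ in $W$ then has a well-defined symplectic area $\Area(\gamma)$, and its cappings single out a homotopy class of symplectic trivializations of $\gamma^*TW$.

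Let $M\subset W$ be coisotropic, let $\omega_M=\omega|_M$, and let $\FF$ be the characteristic foliation, so that $T\FF=\ker\omega_M$. There is a symplectic splitting
$$
TW|_M\cong (T\FF\oplus T^*\FF)\oplus TM/T\FF .
$$
Suppose that $\gamma$ is tangent to $\FF$ and contractible in $W$, and that $\gamma^*T\FF$ is trivial. (The last condition always holds when $M$ is stable.) Transport the first summand along $\gamma$ by means of a frame of $\gamma^*T\FF$ and its dual frame, and the second by the linear holonomy of $\FF$. In a capping trivialization, this gives a path $\Phi\colon[0,1]\to\Sp(2n)$.

\begin{Definition}[\cite{Gi2,Zi}]
\label{def:maslov}
The \emph{coisotropic Maslov index} of $\gamma$ is $\mu(\gamma)=-\Delta(\Phi)$, where $\Delta$ is the mean index, normalized as in Section \ref{sec:cz}.
\end{Definition}

This real number does not depend on the choices made, and it vanishes for constant loops. It changes sign when $\gamma$ is reversed, because $\Phi(1-t)\Phi(1)^{-1}$ is homotopic to $\Phi(t)^{-1}$ with fixed end-points.

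\subsection{Rigidity of the coisotropic Maslov index}
The displacement energy $e(Z)$ of a compact set $Z\subset W$ is the infimum of
$$
\|K\|=\int_0^1(\max K_t-\min K_t)\,dt
$$
over compactly supported Hamiltonians $K$ whose time-one map moves $Z$ off itself. The set $Z$ is displaceable if such a $K$ exists. Stability is defined in Section \ref{sec:stable}.

\begin{Theorem}
\label{thm:main}
Let $W^{2n}$ be symplectically aspherical and either closed or geometrically bounded. Every closed, stable, displaceable coisotropic submanifold $M\subset W$ of codimension $k$ contains a loop $\eta$, tangent to $\FF$ and contractible in $W$, with
$$
1\le\mu(\eta)\le 2n+1-k
\qquad\text{and}\qquad
0<\Area(\eta)\le e(M).
$$
\end{Theorem}

\begin{Example}
On the unit sphere in $\R^{2n}$, the $m$-fold Hopf circle has index $2nm$ and area $\pi m$, while $e(M)=\pi$. Thus both upper bounds are attained.
\end{Example}

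\begin{Remark}
Theorem \ref{thm:main} contains the main theorem of \cite{Gi2}, where an open $W$ is also required to be wide and the area bound is $e(M)+\delta$. For stable hypersurfaces, the bound $e(M)$ without index information is known from the work of Schlenk, \cite{Sc}, and from \cite[Theorem 4.9]{CFP}. See \cite{Ka} for related work in higher codimension.
\end{Remark}

\section{Preliminaries}
This section lists what the proof takes from the literature: the coisotropic neighborhood theorem, basic properties of the Conley--Zehnder index, and the index formula, transversality and compactness for the Floer equation.

\subsection{Stable coisotropic submanifolds}
\label{sec:stable}

\begin{Definition}[\cite{Bo}]
A closed coisotropic submanifold $M$ of codimension $k$ is \emph{stable} if it carries one-forms $\alpha_1,\dots,\alpha_k$ which restrict to a frame of $T^*\FF$ and satisfy $T\FF\subset\ker d\alpha_j$.
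\end{Definition}

Let $Y_1,\dots,Y_k$ be the dual frame of $T\FF$. By Cartan's formula, the flow of each $Y_j$ preserves $\omega_M$ and all the forms $\alpha_l$. Hence it preserves all the fields $Y_l$ and the bundle $V=\bigcap_l\ker\alpha_l\cong TM/T\FF$. The flows therefore combine into an action $\psi^v$, $v\in\R^k$, of $\R^k$ on $M$. Every path $\gamma_{q,v}(t)=\psi^{tv}(q)$, $t\in[0,1]$, stays in a leaf, so $d\psi^{tv}|_V$ is the linear holonomy along it. The length of this path in the leafwise metric $\sum\alpha_j^2$ is $|v|$. Set
$$
\PP=\{(q,v)\in M\times\R^k\mid \gamma_{q,v}\text{ is a loop contractible in }W\}.
$$
This set is closed, and $\Area(\gamma_{q,v})$ is a continuous function on it.

By the coisotropic neighborhood theorem, \cite{Go} (see also \cite{Bo}), a neighborhood of $M$ in $W$ can be identified with a neighborhood of $M\times\{0\}$ in $M\times\R^k$ so that
$$
\omega=\omega_M+\sum_j d(p_j\alpha_j),\qquad p\in\R^k .
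$$
Write $U_r=M\times\{|p|\le r\}$, and fix $R>0$ such that $U=U_{2R}$ lies in this neighborhood. Over $U$ we have $i_{Y_j}\omega=-dp_j$ and the symplectically orthogonal splitting
\begin{equation}
\label{eq:split}
TW=\operatorname{span}(Y_j,\p_{p_j})\oplus V=\R^{2k}\oplus V .
\end{equation}
We use the Darboux coordinates $(\theta,\xi)$ for the vector $\sum(\theta_jY_j+\xi_j\p_{p_j})$.

\subsection{Conventions and notation}

\subsubsection{Action functional}
Hamiltonians are compactly supported functions on $S^1\times W$, where $S^1=\R/\Z$. Our signs are those of \cite{Gi2}:
$$
i_{X_H}\omega=-dH,\qquad \AC_H(x)=\int_0^1H_t(x(t))\,dt-\Area(x).
$$
An \emph{orbit} is a contractible one-periodic orbit. If $H=h(p)$ on $U$, its flow there is $(q,p)\mapsto(\psi^{t\nabla h(p)}(q),p)$. The orbits in $U$ are thus the loops $x=(\gamma_{q,v},p)$ with $(q,v)\in\PP$ and $v=\nabla h(p)$. By Stokes' formula,
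\begin{equation}
\label{eq:action}
\AC_H(x)=h(p)-p\cdot v-\Area(\gamma_{q,v}).
\end{equation}

\subsubsection{Conley--Zehnder index}
\label{sec:cz}
A path $\Phi\colon[0,1]\to\Sp(2m)$ starting at $I$ has a mean index $\Delta(\Phi)\in\R$. If it is non-degenerate, i.e., $\Phi(1)-I$ is invertible, it also has a Conley--Zehnder index $\CZ(\Phi)\in\Z$. We identify a smooth path with the quadratic Hamiltonian $Q_t$ generating it. The following facts can be found in \cite{Lo,RS,Sa,SZ}, up to an overall sign.

\begin{itemize}
\item[(I1)] Both indices are homotopy invariant with fixed end-points and additive under direct sums. A change of trivialization shifts them by the same integer. The mean index is continuous, changes sign under inversion, and vanishes on paths of unipotent maps.
\item[(I2)] For a non-degenerate path, $|\CZ(\Phi)-\Delta(\Phi)|\le m$.
\item[(I3)] If $Q$ is autonomous and $1$ is not an eigenvalue of its time-$t$ map for any $t\in(0,1]$, then $\CZ(Q)=-\sgn(Q)/2$, where $\sgn$ is the signature.
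\item[(I4)] If $Q_t\le Q'_t$ for all $t$ and both are non-degenerate, then $\CZ(Q)\ge\CZ(Q')$. For every $Q$, the Hamiltonian $Q+\eps|\cdot|^2$ is non-degenerate for all small $\eps>0$.
\end{itemize}
Property (I4) holds because a difference of indices is the spectral flow of a family of self-adjoint operators with discrete spectrum, and these operators depend monotonically on $Q$. The indices of an orbit are those of its linearized flow in a capping trivialization.

\subsubsection{The Floer equation}
Let $W$ be closed or geometrically bounded. Then it has an almost complex structure $J_*$ which is uniformly tamed by $\omega$ with respect to a complete metric with curvature bounded above and injectivity radius bounded away from zero; see \cite{ALP}. After a change on a compact set, $J_*$ is compatible with $\omega$ on $U$. All almost complex structures $J$ below are compatible with $\omega$ on $U$ and equal to $J_*$ outside $U$. We write $|X|^2=\omega(X,JX)=|JX|^2$, and $\|\cdot\|_2$ denotes the $L^2$-norm along a loop.

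\begin{Lemma}
\label{lem:AA}
Let $G_i\to G$ be a $C^\infty$-convergent sequence of Hamiltonians supported in a fixed compact set. Let $y_i$ be contractible loops which meet a fixed compact set and satisfy $\|\dot y_i-X_{G_i}(y_i)\|_2\to0$. Then a subsequence of $y_i$ converges in $W^{1,2}$ to an orbit of $G$.
\end{Lemma}

\begin{proof}
The derivatives $\dot y_i$ are bounded in $L^2$ and the metric is complete. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a loop $y$. Then $\dot y_i\to X_G(y)$ in $L^2$.
\end{proof}

For a family of Hamiltonians $G_s$ supported in a fixed compact set, consider maps $u\colon\R\times S^1\to W$ with contractible loops $u_s=u(s,\cdot)$ which solve
\begin{equation}
\label{eq:floer}
\p_su+J_{s,t}(u)\bigl(\p_tu-X_{G_s}(u)\bigr)=0
\end{equation}
and have finite energy $\EE(u)=\int\|\p_su\|_2^2\,ds$. They satisfy
\begin{equation}
\label{eq:energy}
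\frac{d}{ds}\AC_{G_s}(u_s)=-\|\p_su\|_2^2+\int_0^1(\p_sG_s)_t(u)\,dt .
\end{equation}

Let $F$ be supported in $U_R$ and let $C>0$. We call $F$ \emph{non-degenerate above $C$} if all its orbits with action at least $C$ are non-degenerate. These orbits lie in $U_R$ and are finite in number. Let $x$ and $y$ be two of them.

A \emph{Floer trajectory} from $x$ to $y$ is a solution with $(G_s,J_{s,t})\equiv(F,J_t)$ which tends to $x$ as $s\to-\infty$ and to $y$ as $s\to\infty$. Its energy is $\AC_F(x)-\AC_F(y)$.

Suppose instead that $(G_s,J_{s,t})$ equals $(0,J_*)$ for $s\ll0$ and $(F,J_t)$ for $s\gg0$. A \emph{plane} asymptotic to $x$ is a solution which extends smoothly over the puncture $s=-\infty$ and tends to $x$ as $s\to\infty$. For a family $G^\lambda_s$, $\lambda\in[0,1]$, of such homotopies, let $\MM(x)$ be the space of pairs $(\lambda,u)$, where $u$ is a plane for $G^\lambda$ asymptotic to $x$. We use three standard facts; see \cite{FHS,PSS,Sa}.

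\begin{itemize}
\item[(F1)] For a generic $J_t$, called \emph{regular}, a non-stationary Floer trajectory from $x$ to $y$ can exist only if $\CZ(x)\ge\CZ(y)+1$.
\item[(F2)] The linearization of \eqref{eq:floer} at a plane asymptotic to $x$ is Fredholm of index $n-\CZ(x)$. Assume it is onto at all points of $\MM(x)$ with $\lambda\in\{0,1\}$. Add to $G^\lambda$ the term $\lambda(1-\lambda)P$, for a generic and arbitrarily small $P\in C_c^\infty((-1,0)\times S^1\times W)$. Then $\MM(x)$ is a manifold of dimension $n+1-\CZ(x)$, and its boundary consists of the points with $\lambda\in\{0,1\}$.
\item[(F3)] If $\MM(y)$ is not compact, some sequence in it converges to a broken configuration. This consists of an element of some $\MM(x)$, followed by a chain of $m\ge1$ non-stationary Floer trajectories leading from $x$ to $y$.
\end{itemize}

Let us recall why the usual proofs apply when $W$ is open and $F$ has degenerate orbits of low action. By \eqref{eq:energy}, the energy is bounded on each of these spaces. Outside a compact subset of $W$ the solutions are $J_*$-holomorphic, so the monotonicity lemma confines them to a fixed compact set; see \cite{CGK,Si}. It suffices to let $P$ vary over a neighborhood of that set. Asphericity excludes bubbling. Finally, on the half-cylinder where $G^\lambda_s=F$, the action of a plane in $\MM(y)$ decreases to $\AC_F(y)\ge C$. Breaking can therefore occur only at non-degenerate orbits.

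\section{Proof of the main theorem}
We prove three independent propositions, concerning the index, the existence and the length of an orbit, and combine them in Section \ref{sec:proof}.

\subsection{Maslov index and Conley--Zehnder index}
For $(q,v)\in\PP$ and $|p|\le R$, let $D(q,v,p)$ be the mean index, in a capping trivialization, of the linearization of the symplectic flow $\psi^{tv}\times\mathrm{id}$ along the loop $(\gamma_{q,v},p)$. The function $D$ is continuous. With respect to \eqref{eq:split}, this linearization is $I\oplus\Gamma(t)$, where $\Gamma(t)=d\psi^{tv}|_V$. For $p=0$ it is the path in Definition \ref{def:maslov}, and so
\begin{equation}
\label{eq:D}
D(q,v,0)=-\mu(\gamma_{q,v})=\mu(\gamma_{q,-v}).
\end{equation}
The next statement is a variant of the index estimate in \cite[Section 3.1]{Gi2}.

\begin{Proposition}
\label{prop:index}
Let $x=(\gamma_{q,v},p)$ be an orbit of $H$ in $U_R$, and assume that $H=C-N|p|^2$ near $x$, with $N>0$. Let $F_i\to H$ in $C^\infty$, and let $x_i\to x$ be non-degenerate orbits of $F_i$, all of the same index. Then
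$$
-(n-k)\le\CZ(x_i)-D(q,v,p)\le n .
$$
\end{Proposition}

\begin{proof}
By (I1), the difference can be computed in any symplectic trivialization along $x$, extended to nearby loops. Take one that respects \eqref{eq:split} and is standard on $\R^{2k}$. The linearized flow of $H$ is the direct sum of the shear $(\theta,\xi)\mapsto(\theta-2Nt\xi,\xi)$ and $\Gamma(t)$. Like $I\oplus\Gamma$, it has mean index $\Delta(\Gamma)$. Hence $\Delta(x_i)\to\Delta(\Gamma)$, and (I2) gives the upper bound.

Let $Q_t$ generate $\Gamma$. The quadratic Hamiltonians $Q^i_t$ generating the linearized flows along $x_i$ converge uniformly to $(-N|\xi|^2)\oplus Q_t$. Thus, for a small $\eps\in(0,N)$ and all large $i$,
$$
Q^i_t\le\bigl(\eps|\theta|^2-(N-\eps)|\xi|^2\bigr)\oplus\bigl(Q_t+\eps|\cdot|^2\bigr).
$$
The first summand generates a hyperbolic flow and has signature zero, so its index is zero by (I3). The second is defined on a space of dimension $2(n-k)$. By (I4) and (I2),
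$$
\CZ(x_i)\ge\CZ(Q+\eps|\cdot|^2)\ge\Delta(Q+\eps|\cdot|^2)-(n-k).
$$
Letting $\eps\to0$ gives the lower bound.
\end{proof}

\subsection{A Floer trajectory descending to the maximum}
For closed or wide manifolds, the following result is essentially \cite[Proposition 4.1]{Gi1}, proved there by means of filtered Floer homology; see also \cite{Us}. We give a direct proof.

\begin{Proposition}
\label{prop:traj}
Let $F$ be supported in a compact set $Z\subset U_R$ and be non-degenerate above $C$, where $e(Z)<E<C$. Assume that there is a point $z$ such that $F_t\le F_t(z)=C$ for all $t$ and the constant orbit $z$ has $\CZ(z)=n$. Then, for every regular $J_t$, there is a Floer trajectory of energy at most $E$ from an orbit of index $n+1$ to $z$.
\end{Proposition}

\begin{proof}
\emph{Step 1: Displacement.}
Choose $K$ displacing $Z$, with $\|K\|<E$ and $K_t=0$ for $t$ near $0$ and $1$. Replace it by $\eps^{-1}K_{t/\eps}$ on $[0,\eps]$ and by $0$ on $[\eps,1]$. This changes neither its norm nor its time-one map. As $\eps\to0$, the time-$\eps$ map of $\tau F+K$ converges to that time-one map, uniformly in $\tau\in[0,1]$. Fix $\eps$ so small that all these maps displace $Z$ and $\eps C<C-E$.

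During $[\eps,1]$ the flow of $\tau F+K$ preserves $Z$. If an orbit $y$ met $Z$ during this interval, both $y(\eps)$ and $y(0)=y(1)$ would lie in $Z$, which is impossible. Hence $\int_0^1F_t(y)\,dt\le\eps C<C-E$ for every orbit $y$ of $\tau F+K$.

It follows that there is a constant $B>0$ such that
\begin{equation}
\label{eq:disp}
\int_0^1F_t(y)\,dt\le C-E+B\,\|\dot y-X_{\tau F+K}(y)\|_2^2
\end{equation}
for all contractible loops $y$ and all $\tau\in[0,1]$, the norm being that of $J_t$. Indeed, suppose that $(y_i,\tau_i)$ violates \eqref{eq:disp} with $B=i$. Then $y_i$ meets $Z$, and the squared norm on the right is less than $E/i$. Lemma \ref{lem:AA} gives an orbit $y$ of some $\tau F+K$ with $\int_0^1F_t(y)\,dt\ge C-E$, a contradiction.

\emph{Step 2: A family of planes.}
Choose $T>0$ and a smooth function $a(s)$ which equals $0$ for $s\le0$ and $1$ for $s\ge T$, with $0\le a'\le1/B$. Let $b(s)$ be a smooth function which increases from $0$ to $1$ on $[-1,0]$, equals $1$ on $[0,T]$, decreases to $0$ on $[T,T+1]$, and vanishes elsewhere. Set
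$$
G^\lambda_s=a(s)F+\lambda\,b(s)K,
$$
and let $J_{s,t}$ equal $J_*$ for $s\le-1$ and $J_t$ for $s\ge0$. Let $\AC_F(x)\ge C$ and $(\lambda,u)\in\MM(x)$. Integrating \eqref{eq:energy} and using $\iint b'K_t(u)\,dt\,ds\le\|K\|$, we obtain
\begin{equation}
\label{eq:planes}
\EE(u)+\AC_F(x)\le\iint a'(s)F_t(u)\,dt\,ds+\lambda\|K\|\le C+\lambda\|K\| .
\end{equation}

Let $\lambda=1$. On the support of $a'$ we have $G^1_s=a(s)F+K$, and hence $\|\p_tu-X_{a(s)F+K}(u)\|_2=\|\p_su\|_2$. By \eqref{eq:disp} and the bound $a'B\le1$, the double integral in \eqref{eq:planes} is at most $C-E+\EE(u)$. Thus $\AC_F(x)\le C-E+\|K\|<C$. So there are no solutions with $\lambda=1$.

Let $\lambda=0$. By \eqref{eq:planes}, there are no solutions if $\AC_F(x)>C$. For $x=z$ the energy vanishes, so the only solution is the constant plane $z$. The linearized operator at this plane has index $n-\CZ(z)=0$. An element of its kernel is a plane in $T_zW$, asymptotic to $0$, for the Hamiltonians $a(s)\,d^2F_t(z)/2$. Since $d^2F_t(z)\le0$, identity \eqref{eq:energy} in $T_zW$ shows that this element has zero energy and therefore vanishes. The operator is thus onto.

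\emph{Step 3: Breaking.}
By Step 2, we can apply (F2) simultaneously to $z$ and to the finitely many orbits $x$ with $\AC_F(x)>C$. The perturbation adds at most $\iint\max_W|\p_sP|\,dt\,ds$ to the right-hand side of \eqref{eq:planes}. We take it so small that this side stays below $C+E$.

Now $\MM(z)$ is a one-manifold with exactly one boundary point, so it is not compact. By (F3), there is an orbit $x$ with $\MM(x)\ne\emptyset$ and a chain of $m\ge1$ non-stationary trajectories from $x$ to $z$. In particular, $\AC_F(x)>C$. By (F1) and (F2),
$$
n+m\le\CZ(x)\le n+1 .
$$
Hence $m=1$ and $\CZ(x)=n+1$. Since $\MM(x)\neq\emptyset$, the perturbed inequality \eqref{eq:planes} shows that the energy $\AC_F(x)-C$ of the trajectory is at most $E$.
\end{proof}

\begin{Remark}
Several ingredients of this proof are borrowed. The observation that periodic orbits avoid a displaced support is classical; see \cite{HZ}. Switching on a displacing Hamiltonian to empty a moduli space is the method of \cite{Oh} and \cite[Theorem 4.9]{CFP}. The planes are those of \cite{PSS}, and Kerman, \cite{Ke1}, applied them to coisotropic submanifolds. The constant solution at a maximum is treated as in \cite{KL}.
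\end{Remark}

\subsection{A length bound, following P. Bolle}
For a Floer trajectory of a Hamiltonian $h(p)$, the next inequality is due to Bolle, \cite{Bo}; its Floer-theoretic form appears in \cite[Section 6]{Gi1} and \cite[Section 2]{Ke1}. We need it for perturbations of $h(p)$, where a small error could accumulate along the infinite cylinder. Sard's theorem rules this out; cf.\ \cite[Lemma 6.6]{Gi1}.

\begin{Proposition}
\label{prop:length}
There is a constant $c>0$, depending only on $U$, the forms $\alpha_j$ and $J_*$, with the following property. Let $H=h(p)$ and $F_i$ be supported in $U_R$, and let $(F_i,J^i_t)\to(H,J_*)$ in $C^\infty$. Let $u_i$ be a Floer trajectory of $(F_i,J^i_t)$ from an orbit $x_i$ to a constant orbit. If $x_i$ converges to an orbit $x=(\gamma_{q,v},p)$ of $H$ in $U_R$, then
$$
|v|\le c\,\liminf_{i\to\infty}\EE(u_i).
$$
\end{Proposition}

\begin{proof}
Fix a function $\chi$ supported in the interior of $U$ and equal to $1$ near $U_R$. For a unit vector $w\in\R^k$, let $\beta=\chi\sum w_j\alpha_j$, a one-form on $W$. Choose $c$ so that $|d\beta(X,Y)|\le\frac c2|X||Y|$ for all $w$ and for the norms of all $J$ near $J_*$. Now take $w$ with $w\cdot v=|v|$, so that $\int_x\beta=|v|$. The field $X_H$ vanishes outside $U_R$ and is a combination of the fields $Y_j$ in $U_R$. Stability therefore gives
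\begin{equation}
\label{eq:beta}
i_{X_H}d\beta=0 .
\end{equation}

We claim that the set $\Sigma=\{\int_y\beta\mid y\text{ is an orbit of }H\}$ has measure zero. For a point $\zeta$ near the fixed point set of the time-one map of $H$, follow the flow from $\zeta$ for time one and return to $\zeta$ along the short geodesic. The integral $S(\zeta)$ of $\beta$ over this loop $y_\zeta$ is a smooth function of $\zeta$. Its derivative is $\int d\beta(\delta y_\zeta,\dot y_\zeta)$, where $\delta y_\zeta$ is the variation of the loop. The flow line contributes nothing to this integral, by \eqref{eq:beta}. When $\zeta$ is a fixed point, the geodesic is constant and contributes nothing either. So $\Sigma$ consists of critical values of $S$, and the claim follows from Sard's theorem.

Fix an open set $O\supset\Sigma$, and put $\eps_i=\sup|X_{F_i}-X_H|$, so that $\eps_i\to0$. The function $\ell_i(s)=\int_{u_i(s,\cdot)}\beta$ tends to $\int_{x_i}\beta$ as $s\to-\infty$ and to $0$ as $s\to\infty$. By \eqref{eq:floer},
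$$
\|\p_tu_i-X_H(u_i)\|_2\le\|\p_su_i\|_2+\eps_i .
$$
We split the values of $s$ into two classes.

If $\|\p_su_i\|_2\le\eps_i$, then $\ell_i(s)\in O$, provided that $i$ exceeds a bound independent of $s$. Otherwise there would be a sequence of loops $y_i$ with $\|\dot y_i-X_H(y_i)\|_2\to0$ and $\int_{y_i}\beta\notin O$. These loops meet $U$, because $0\in\Sigma$. Lemma \ref{lem:AA} would then give an orbit $y$ of $H$ with $\int_y\beta\notin O$.

If $\|\p_su_i\|_2>\eps_i$, then, by \eqref{eq:beta},
$$
|\ell_i'(s)|=\Bigl|\int_0^1d\beta\bigl(\p_su_i,\,\p_tu_i-X_H(u_i)\bigr)\,dt\Bigr|\le c\,\|\p_su_i\|_2^2 .
$$
The image of this class under $\ell_i$ thus has measure at most $c\,\EE(u_i)$.

The image of $\ell_i$ contains the open interval between $0$ and $\int_{x_i}\beta$. Hence, for large $i$,
$$
\Bigl|\int_{x_i}\beta\Bigr|\le\operatorname{meas}(O)+c\,\EE(u_i).
$$
Let $i\to\infty$, and then let $\operatorname{meas}(O)\to0$.
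\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsubsection{The Hamiltonians}
With $c$ as in Proposition \ref{prop:length}, set
$$
L=c\,(e(M)+1),\qquad A=\max\{|\Area(\gamma_{q,v})|\mid(q,v)\in\PP,\ |v|\le L\}.
$$
The maximum exists by compactness. Fix a constant
$$
C>\max\{e(M)+1,\ 2(A+RL)\}.
$$
Let $f\colon[0,\infty)\to[0,1]$ be smooth and non-increasing, with $f(\tau)=1-\tau$ for $\tau\le1/2$ and $f(\tau)=0$ for $\tau\ge1$. For $0<r<R$, consider the Hamiltonian
$$
H=h(p)=C f(|p|^2/r^2),
$$
extended by zero outside $U_r$. On the open set $\{H>C/2\}$ we have $H=C-N|p|^2$ with $N=C/r^2$. A map displacing $M$ also displaces a neighborhood of $M$. Thus $E_r:=e(U_r)+r$ tends to $e(M)$ as $r\to0$. We take $r$ so small that $E_r<e(M)+1$.

We now approximate $H$ by Hamiltonians to which Proposition \ref{prop:traj} applies. Pick $z\in M$ and a smooth function $g\colon W\to[0,1]$ which vanishes only at $z$ and has a non-degenerate minimum there. For small $\eps>0$, the function $(1-\eps g)H$ attains its maximum $C$ only at $z$, with negative definite Hessian. Its linearized vector field at $z$ is invertible and close to that of $H$, which is nilpotent. Its eigenvalues are therefore small and non-zero. By (I3), the orbit $z$ is non-degenerate of index $n$. In particular, it is isolated.

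The other orbits with action at least $C$ then fill a compact subset of $\operatorname{int}U_r\setminus\{z\}$. A generic small time-dependent perturbation supported near this subset makes the Hamiltonian non-degenerate above $C$ and keeps it bounded above by $C$. Letting $\eps$ and the perturbation tend to zero, we obtain a sequence $F_i\to H$ satisfying the hypotheses of Proposition \ref{prop:traj} with $Z=U_r$ and $E=E_r$. Choose regular structures $J^i_t\to J_*$.

Proposition \ref{prop:traj} gives orbits $x_i$ of index $n+1$, joined to $z$ by trajectories of energy $\AC_{F_i}(x_i)-C\le E_r$. A subsequence of $x_i$ converges to an orbit $x=(\gamma_{q,v},p)$ of $H$ with $|p|\le r$. By Proposition \ref{prop:length},
\begin{equation}
\label{eq:key}
|v|/c\le\AC_H(x)-C\le E_r .
\end{equation}
In particular, $|v|\le L$. By \eqref{eq:action},
$$
h(p)=\AC_H(x)+p\cdot v+\Area(\gamma_{q,v})\ge C-RL-A>C/2 .
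$$
Thus $H=C-N|p|^2$ near $x$.

We write $(q_r,v_r,p_r)$ for the triple obtained in this way. Since $|v_r|\le L$ and $|p_r|\le r$, along some sequence $r\to0$ these triples converge to $(q_0,v_0,0)$ with $(q_0,v_0)\in\PP$. The loop
$$
\eta=\gamma_{q_0,-v_0}
$$
is tangent to $\FF$ and contractible in $W$. We show that it satisfies both bounds.

\subsubsection{Index bounds}
Proposition \ref{prop:index}, applied with $\CZ(x_i)=n+1$, gives
$$
1\le D(q_r,v_r,p_r)\le2n+1-k .
$$
By the continuity of $D$ and \eqref{eq:D}, we have $1\le\mu(\eta)\le2n+1-k$. In particular, $\eta$ is not constant, so $v_0\ne0$.

\subsubsection{Action bounds}
Since $v_r=-2Np_r$, we have $h(p_r)=C+p_r\cdot v_r/2$. By \eqref{eq:action}, inequality \eqref{eq:key} becomes
$$
|v_r|/c\le-\Area(\gamma_{q_r,v_r})-p_r\cdot v_r/2\le E_r .
$$
Here $|p_r\cdot v_r|\le rL$. Passing to the limit, we conclude that
$$
0<|v_0|/c\le\Area(\eta)\le e(M).
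$$
This proves the theorem. \qed

\end{document}
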